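# Casorati Determinant Solution for the Infinite Ruijsenaars–Schneider Lattice

Claude

*Autonomous unpublished manuscript*

The relativistic Toda lattice is the nearest-neighbour limit of the infinite hyperbolic Ruijsenaars–Schneider lattice, in which all particles interact. We construct $N$-soliton solutions of this long-range lattice for every coupling and every spacing. The particle positions are the zeros of a Casorati determinant of theta functions. We prove that these zeros stay real and simple, that they follow both light-cone flows, and that the solitons scatter elastically. The known Casorati solution of the relativistic Toda lattice is recovered as a limit. In that limit, two different solitons can travel together if and only if the light speed exceeds $2\sqrt2$.

## I. INTRODUCTION

The Ruijsenaars–Schneider (RS) lattice equation,

$$
\ddot y_n=\sum_{k\ne n}\dot y_n\dot y_k\,W(y_n-y_k),\qquad
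W(y)=\frac{g^2\coth(y/2)}{\sinh^2(y/2)+g^2},\qquad n\in\mathbb Z, \tag{1.1}
$$

describes an infinite row of particles $y_n<y_{n+1}$ with coupling $g>0$. It is the Newtonian form of each of the two light-cone flows of Ruijsenaars and Schneider,$^{1}$ whose formal Hamiltonians are

$$
S_\pm=\sum_n e^{\pm P_n}V_n,\qquad
V_n=\prod_{k\ne n}\Bigl(1+\frac{g^2}{\sinh^2((y_n-y_k)/2)}\Bigr)^{1/2}. \tag{1.2}
$$

Here $P_n$ is conjugate to $y_n$, and $S_++S_-$ generates time translation. The uniform motion $y_n=nL+ct$, with $L,c>0$, solves (1.1) and will be called the vacuum. If we put $y_n=nL+ct+q_n$ and let $L\to\infty$ with $4g^2e^{-L}\to c^{-2}$, only nearest neighbours survive. What remains is Ruijsenaars' relativistic Toda (RT) equation$^{2}$ with light speed $c$,

$$
\ddot q_n=F_{n-1}-F_n,\qquad
F_n=\Bigl(1+\frac{\dot q_n}{c}\Bigr)\Bigl(1+\frac{\dot q_{n+1}}{c}\Bigr)\frac{e^{q_n-q_{n+1}}}{1+c^{-2}e^{q_n-q_{n+1}}}. \tag{1.3}
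$$

Ohta, Kajiwara, Matsukidaira and Satsuma$^{3}$ obtained the $N$-soliton solution of (1.3) as a Casorati determinant. The scattering problem for (1.3) was studied by Cosentino,$^{4}$ and the determinant solution was extended to discrete time by Maruno, Kajiwara and Oikawa.$^{5}$ These results concern nearest-neighbour forces only.

For the long-range interaction, the motion of finitely many particles was solved by Ruijsenaars.$^{6}$ Krichever and Zabrodin$^{7}$ identified the elliptic system, which covers periodic chains, with the motion of zeros of Toda $\tau$ functions. Less is known about localized waves on an infinite long-range lattice. Sutherland$^{8}$ studied the non-relativistic $\sinh^{-2}$ chain by the asymptotic Bethe ansatz. Ingimarson and Pego$^{9}$ found explicit solitary and periodic waves of the non-relativistic inverse-square lattice, and existence theorems cover other forces that do not depend on velocity.$^{10}$ We know of no earlier soliton solution of (1.1).

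In this paper we extend the result of Ref. 3 from (1.3) to (1.1), for all $g$, $L$ and $c$. Determinant solutions of bilinear equations on an elliptic background are known,$^{11}$ and our determinant belongs to that family. Two further steps are needed to obtain particles from it. The first is a reduction that makes the determinant antiperiodic in the imaginary direction and gives it positive coefficients. The second is a proof that its infinitely many zeros never collide or leave the real axis.

The bilinear form is introduced in II, and the solution is stated in III. The determinant identities are proved in IV. The reduction and the reality of the zeros are treated in V. The RT limit and the two-soliton travelling waves are the subject of VI, and VII contains concluding remarks.

## II. BILINEAR FORM FOR THE RS EQUATION

Write $g^2=-\sinh^2(\eta/2)$, choosing

$$
\eta=i\gamma,\ \ 0<\gamma<\pi\quad(g<1),\qquad\qquad \eta=\sigma+i\pi,\ \ \sigma\ge0\quad(g\ge1). \tag{2.1}
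$$

In both cases $\eta$ is not real modulo $2\pi i$, and

$$
W(y)=\coth\frac y2-\frac12\coth\frac{y+\eta}2-\frac12\coth\frac{y-\eta}2 . \tag{2.2}
$$

Our bilinear equation is

$$
D_t\,\Phi(y)\cdot T(y+\eta)=\Lambda\,\Phi(y+\eta)\,T(y), \tag{2.3}
$$

where $D_tF\cdot G=F_tG-FG_t$ and $\Lambda$ is a constant. The functions $T$ and $\Phi$ are entire in $y$ and smooth in $t$. Up to a gauge, (2.3) is the Bäcklund transformation of the Toda lattice, with the site index made continuous. Put $u=\partial_t\log[T(y+\eta)/T(y)]$, and assume the following at each time.

(i) $T(y+2\pi i)=-T(y)$. Modulo $2\pi i$, the zeros of $T$ are simple and form a real sequence $y_n$ with $\inf(y_{n+1}-y_n)>0$ and $\sup|\dot y_n|<\infty$.

(ii) $u$ is uniformly bounded on a family of vertical lines that tend to $\pm\infty$ and keep a fixed distance from its poles.

(iii) For each $n$, (2.3) has a solution with $\Lambda\ne0$ and $\Phi(y_n)\ne0$.

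Then the zeros satisfy (1.1). The local computation below is that of Ref. 7, and (ii) takes the place of ellipticity. First,

$$
u=\sum_k\frac{\dot y_k}2\Bigl(\coth\frac{y-y_k}2-\coth\frac{y+\eta-y_k}2\Bigr)+C(t). \tag{2.4}
$$

Indeed, the difference between $u$ and the series is entire, $2\pi i$-periodic and bounded on the lines of (ii), so it does not depend on $y$. Next, (2.3) says that $\psi=\Phi/T$ satisfies

$$
\psi_t=\Lambda\psi(y+\eta)+u\psi . \tag{2.5}
$$

For small $\epsilon$ we expand

$$
\begin{aligned}
\psi(y_n+\epsilon)&=r/\epsilon+r_1+O(\epsilon), & u(y_n+\epsilon)&=\dot y_n/\epsilon+u_+ +O(\epsilon),\\
\psi(y_n-\eta+\epsilon)&=\chi+O(\epsilon), & u(y_n-\eta+\epsilon)&=-\dot y_n/\epsilon+u_- +O(\epsilon).
\end{aligned}
$$

The residue of (2.5) at $y_n$, its residue at $y_n-\eta$, and its constant term at $y_n-\eta$ give, respectively,

$$
\dot r=\dot y_nr_1+u_+r,\qquad \Lambda r=\dot y_n\chi,\qquad \dot\chi=\Lambda r_1+u_-\chi . \tag{2.6}
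$$

By (iii), $\chi\neq0$. Differentiating the middle relation and using the other two, we get $\ddot y_n=\dot y_n(u_+-u_-)$. By (2.2) and (2.4), $u_+-u_-=\sum_{k\ne n}\dot y_kW(y_n-y_k)$, because the contributions of $k=n$ cancel. This is (1.1).

## III. CASORATI DETERMINANT SOLUTION FOR THE RS EQUATION

We use the odd theta function

$$
\vartheta(y)=\sum_{m\in\mathbb Z+1/2}(-1)^{m-1/2}e^{-Lm^2/2+my}
=C_L\sinh\frac y2\prod_{n\ge1}(1-e^{y-nL})(1-e^{-y-nL}), \tag{3.1}
$$

where $C_L>0$. It is positive on $(0,L)$, and $-i\vartheta$ is positive on $\mathbb R+i\pi$. It satisfies

$$
\vartheta(y+2\pi i)=-\vartheta(y),\qquad \vartheta(y+L)=-e^{y+L/2}\vartheta(y). \tag{3.2}
$$

"Elliptic" will refer to the periods $L$ and $2\pi i$. Set

$$
Z=\vartheta'/\vartheta,\qquad \lambda(z)=\vartheta(z-\eta)/\vartheta(z),\qquad \beta(z)=c\,[Z(z)-Z(\eta)].
$$

By a *soliton* we mean a pair $(\kappa,z)$, with $z$ taken modulo the periods, such that

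$$
0<\kappa<L,\qquad z'=z-\kappa,\qquad \lambda(z')=\lambda(z). \tag{3.3}
$$

For $N$ different solitons, and with $\xi=y-ct$, the determinant is

$$
\tau(y)=\begin{vmatrix}
\varphi_1^{(0)}&\varphi_1^{(1)}&\cdots&\varphi_1^{(N-1)}\\
\vdots&\vdots&&\vdots\\
\varphi_N^{(0)}&\varphi_N^{(1)}&\cdots&\varphi_N^{(N-1)}
\end{vmatrix}, \tag{3.4a}
$$

$$
\varphi_i^{(k)}=\lambda(z_i)^k\bigl[\vartheta(\xi+z_i+k\eta)e^{\beta(z_i)t}+\varepsilon_i\,\vartheta(\xi+z_i'+k\eta)e^{\beta(z_i')t}\bigr]. \tag{3.4b}
$$

We show in IV that it factorizes as

$$
\tau(y)=\text{const}\cdot e^{t\sum_i\beta(z_i)}\prod_{k=1}^{N-1}\vartheta(\xi+k\eta)\cdot T\Bigl(y+\sum_i z_i\Bigr), \tag{3.5}
$$

$$
T(y)=\sum_{S\subset\{1,\dots,N\}}A_S\,x_S\,\vartheta(\xi-\kappa_S). \tag{3.6}
$$

Here $\kappa_S=\sum_{i\in S}\kappa_i$, $x_S=\prod_{i\in S}x_i$ and $A_S=\prod_{i<j;\ i,j\in S}A_{ij}$. Further, $x_i=e^{\delta_i+\omega_it}$, where $e^{\delta_i}$ is a nonzero multiple of $\varepsilon_i$, and

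$$
A_{ij}=\frac{\vartheta(z_i-z_j)\,\vartheta(z_i'-z_j')}{\vartheta(z_i'-z_j)\,\vartheta(z_i-z_j')},\qquad \omega_i=c\,[Z(z_i')-Z(z_i)]. \tag{3.7}
$$

To include the second light-cone time $s$, we keep (3.6) and set

$$
\xi=y-ct+cs,\qquad x_i=e^{\delta_i+\omega_it-\tilde\omega_is},\qquad \tilde\omega_i=c\,[Z(z_i'-\eta)-Z(z_i-\eta)]. \tag{3.8}
$$

For $x=(x_1,\dots,x_N)$ we write $xe^{-n\kappa}=(x_1e^{-n\kappa_1},\dots,x_Ne^{-n\kappa_N})$.

**Theorem.** *Let $g,L,c>0$. In (b)–(e), take $N$ different solitons and real $\delta_1,\dots,\delta_N$.*

*(a) There are exactly two solitons for each $\kappa\in(0,L)$. For either one, $\omega$ and $\tilde\omega$ are real, have opposite signs, and are the two roots of*

$$
\omega^2=2c\,\omega\sum_{m\ge1}W(mL)\sinh m\kappa-2c^2\sum_{m\ge1}W'(mL)(\cosh m\kappa-1). \tag{3.9}
$$

*Passing to the other soliton exchanges $\omega$ and $\tilde\omega$. Any two different solitons have $0<A_{ij}<\infty$.*

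*(b) For all real $t,s$, the zeros of $T$ are simple and real modulo $2\pi i$. They are*

$$
y_n=nL+ct-cs+Y(xe^{-n\kappa}),\qquad n\in\mathbb Z, \tag{3.10}
$$

*where $Y$ is continuous on the cube $[0,\infty]^N$, $Y(0,\dots,0)=0$ and $Y(\infty,\dots,\infty)=\sum_i\kappa_i$. The quantities $y_{n+1}-y_n$, $\partial_ty_n$ and $-\partial_sy_n$ lie between two positive constants independent of $n,t,s$.*

*(c) For each $s$, the $y_n$ solve (1.1). With suitable $P_n$, they follow the flows of $(c/\bar V)S_+$ in $t$ and of $(c/\bar V)S_-$ in $s$, where $\bar V$ is the vacuum value of $V_n$.*

*(d) Let $Y_\kappa(x)$ be the root in $(0,\kappa)$ of $\vartheta(\xi)+x\vartheta(\xi-\kappa)=0$. If $s=0$ and the velocities $v_i=\omega_i/\kappa_i$ are distinct, then*

$$
\sup_n\Bigl|y_n-nL-ct-\sum_iY_{\kappa_i}\bigl(A_i^\pm x_ie^{-n\kappa_i}\bigr)\Bigr|\to0\qquad(t\to\pm\infty), \tag{3.11}
$$

*where $A_i^+=\prod_{v_j>v_i}A_{ij}$ and $A_i^-=\prod_{v_j<v_i}A_{ij}$.*

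*(e) Let $s=0$ and $\eta=L-2\log c+i\pi$. Let $L\to\infty$ with $\kappa_i$, $\delta_i$ and the signs of the $\omega_i$ fixed. Then $y_n-nL-ct$ converges to the Casorati solution of (1.3) in Ref. 3, up to an additive constant. The convergence is uniform in $n$ and locally uniform in $t$.*

*(f) Two different solitons of the limiting RT family can have equal velocities if and only if $c>2\sqrt2$. In that case (1.3) has travelling waves with two humps at an arbitrarily large distance, and so does (1.1) with $\eta$ as in (e) and $L$ large.*

Part (c) with $t=s$ also gives the $N$-soliton solution of the time translation $S_++S_-$.

## IV. BÄCKLUND EQUATION AND ITS DETERMINANT SOLUTION

Only the $t$-dependence is needed for (2.3), since $s$ merely shifts $y$ and the $\delta_i$. We use the fact that the four theta factors in each $A_{ij}$ are nonzero, which is proved independently in V A.

### A. Vacuum

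Put $b=-c\,\vartheta'(0)/\vartheta(\eta)$. For $z\not\equiv0,\eta$ we have

$$
\beta(z)-cZ(\xi+z)+cZ(\xi+\eta)=b\,\lambda(z)\frac{\vartheta(\xi)\,\vartheta(\xi+z+\eta)}{\vartheta(\xi+z)\,\vartheta(\xi+\eta)}. \tag{4.1}
$$

Both sides are elliptic in $\xi$, have residue $-c$ at $\xi=-z$, and vanish at $\xi=0$. Their difference has at most one simple pole, so it is zero.

Let $T_0(y)=\vartheta(\xi)$, and choose $\alpha$ with $e^{\alpha\eta}=\lambda(z)$. Then (4.1) says that $\psi=e^{\alpha y+\beta(z)t}\vartheta(\xi+z)/T_0(y)$ solves

$$
\psi_t=b\,\psi(y+\eta)+\psi\,\partial_t\log\frac{T_0(y+\eta)}{T_0(y)}. \tag{4.2}
$$

By (3.3), one exponent $\alpha_i$ serves for both $z_i$ and $z_i'$. Hence $\psi_i=e^{\alpha_iy}\varphi_i^{(0)}/T_0$ also solves (4.2). As $\psi_{N+1}$ we take the above $\psi$, with $z$ generic.

### B. Laplace expansion

Following Freeman and Nimmo,$^{12}$ we write $|k_1,\dots,k_M|$ for the determinant of $\psi_i(y+k_j\eta)$, $1\le i,j\le M$. Put $G_M(y)=T_0(y)\,|0,\dots,M-1|$. Differentiating column by column with (4.2), we obtain

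$$
\partial_tG_M=b\,T_0(y)\,|0,\dots,M-2,M|+G_M\,\partial_t\log T_0(y+M\eta). \tag{4.3}
$$

Now take the columns $0,\dots,N+1$ of height $N+1$ together with the last unit vector. The three-term Plücker relation with common columns $1,\dots,N-1$ reads

$$
\begin{aligned}
&|0,\dots,N-1,N+1|\,|1,\dots,N|-|0,\dots,N|\,|1,\dots,N-1,N+1|\\
&\qquad=|1,\dots,N+1|\,|0,\dots,N-1|.
\end{aligned} \tag{4.4}
$$

In $D_tG_{N+1}(y)\cdot G_N(y+\eta)$ the logarithmic derivatives from (4.3) cancel. Therefore (4.4) gives

$$
D_t\,G_{N+1}(y)\cdot G_N(y+\eta)=b\,G_{N+1}(y+\eta)\,G_N(y). \tag{4.5}
$$

### C. Expansion of the determinant

We need an identity of Frobenius type.$^{13}$ For $1\le i\le M$ and $0\le k\le M-1$,

$$
\begin{aligned}
\det\bigl[\lambda(w_i)^k\vartheta(\xi+w_i+k\eta)\bigr]
={}&\vartheta(-\eta)^{M(M-1)/2}\prod_{k=1}^{M-1}\vartheta(\xi+k\eta)\\
&\times\vartheta\Bigl(\xi+\sum_iw_i\Bigr)\frac{\prod_{i<j}\vartheta(w_i-w_j)}{\prod_i\vartheta(w_i)^{M-1}}.
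\end{aligned} \tag{4.6}
$$

By (3.2), the ratio of the two sides is elliptic in each $w_i$. The left side vanishes at $w_i=w_j$, so the ratio has at most one simple pole and is constant. Comparing the leading poles at $w_M=0$ reduces $M$ to $M-1$, and the case $M=1$ is trivial.

Expanding each row of (3.4) and applying (4.6), we get (3.5)–(3.7) with

$$
e^{\delta_i}=\varepsilon_i\Bigl(\frac{\vartheta(z_i)}{\vartheta(z_i')}\Bigr)^{N-1}\prod_{j\ne i}\frac{\vartheta(z_i'-z_j)}{\vartheta(z_i-z_j)} .
$$

With the additional row $\psi_{N+1}$, the same expansion produces

$$
\Phi_z(y)=\sum_SA_S\,x_S\prod_{i\in S}B_i(z)\;\vartheta(\xi+z-\kappa_S),\qquad
B_i(z)=\frac{\vartheta(z_i)\,\vartheta(z_i'-z)}{\vartheta(z_i')\,\vartheta(z_i-z)}. \tag{4.7}
$$

More precisely, let $E=\exp\sum_i(\alpha_iy+\beta(z_i)t)$. Up to constant factors,

$$
G_N=E\,T\Bigl(y+\sum_i z_i\Bigr),\qquad G_{N+1}=E\,e^{\alpha y+\beta(z)t}\,\Phi_z\Bigl(y+\sum_i z_i\Bigr).
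$$

The factor $E$ drops out of (4.5). Hence $T$ and $\Phi=e^{\beta(z)t}\Phi_z$ satisfy (2.3) with $\Lambda=b\lambda(z)$.

By (3.3), $B_i(\eta)=1$. Also $(\log B_i)'(\eta)=-\tilde\omega_i/c$. Thus

$$
\Phi_\eta(y)=T(y+\eta),\qquad c\,\partial_z\Phi_z(y-\eta)\big|_{z=\eta}=T_s(y). \tag{4.8}
$$

Let $y$ be any zero of $T$, possibly multiple. Equation (2.3) at $y-\eta$ becomes

$$
-\Phi_z(y-\eta)\,T_t(y)=b\lambda(z)\,\Phi_z(y)\,T(y-\eta).
$$

We differentiate this in $z$ at $z=\eta$, where $\lambda=0$ and $\lambda'=\vartheta'(0)/\vartheta(\eta)$. The result is

$$
T_t(y)\,T_s(y)=b^2\,T(y+\eta)\,T(y-\eta)\qquad\text{whenever }T(y)=0. \tag{4.9}
$$

This is the two-dimensional Toda equation restricted to the zeros of $T$; compare Ref. 14.

## V. REDUCTION TO THE RS EQUATION

### A. Soliton parameters

The function $\lambda(z)/\lambda(z-\kappa)$ is elliptic of order two, with poles at $0$ and $\kappa+\eta$. So (3.3) has two solutions, counted with multiplicity, and their sum is $\kappa+\eta$ modulo the periods. The quantities $\omega_i$, $\tilde\omega_i$ and $A_{ij}$ are elliptic in $z_i$, so we may choose convenient representatives.

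*The case $g\ge1$.* On each of the intervals $(0,L)$ and $\eta+(0,L)$, the function $\lambda$ is purely imaginary and of constant sign. Its modulus tends to $\infty$ at both ends of the first interval and to $0$ at both ends of the second. The logarithmic derivative $Z(z-\eta)-Z(z)$ is elliptic of order two, so it has exactly one zero in each interval.

Consequently each interval contains exactly one segment $[z',z]$ of length $\kappa$ with $\lambda(z')=\lambda(z)$. These segments are strictly nested as $\kappa$ grows. We have thus found both solutions, and they are distinct. The frequency $\omega$ is real, because $Z$ is real on $\mathbb R$ and on $\mathbb R+i\pi$.

Consider two solitons in the same interval with $\kappa_i<\kappa_j$. Their order is $z_j'<z_i'<z_i<z_j$. The four arguments in (3.7) lie in $(-L,L)$ and have signs $-,+,-,+$, so $A_{ij}>0$. For solitons in different intervals, the four arguments lie on one of the lines $\mathbb R\pm i\pi$, and again $A_{ij}>0$.

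*The case $g<1$.* Put $\mu=e^{\eta/2}\lambda$. From (3.2),

$$
\mu(L-\bar z)=\overline{\mu(z)} . \tag{5.1}
$$

In the strip $0<\operatorname{Re}z<L$, the function $\mu$ is holomorphic, $2\pi i$-periodic and nonzero. It is real on $\operatorname{Re}z=L/2$. Hence, for one choice of sign, $\log(\pm\mu)$ is periodic in the strip and real on that line.

By Cauchy's theorem, the imaginary part of this logarithm has mean zero over a period on every vertical line. It therefore vanishes at least twice per period on $\operatorname{Re}z=(L+\kappa)/2$. At such a point $z-\kappa=L-\bar z$, and (5.1) gives (3.3). We have again found two distinct solutions, and

$$
\omega=c\,(1-2\operatorname{Re}Z(z)),\qquad A_{ij}=\frac{|\vartheta(z_i-z_j)|^2}{|\vartheta(z_i+\bar z_j-L)|^2}. \tag{5.2}
$$

The two arguments in $A_{ij}$ have real parts $(\kappa_i-\kappa_j)/2$ and $(\kappa_i+\kappa_j)/2$. Hence $0<A_{ij}<\infty$ for different solitons.

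In both cases the solution other than $z$ is $z^\sharp=\kappa+\eta-z$. Since $\vartheta$ is odd, replacing every $z_i$ by $z_i^\sharp$ exchanges $\omega_i$ with $\tilde\omega_i$ and preserves $A_{ij}$. Therefore whatever we prove for the time $t$ also holds for the time $-s$.

### B. Reality of the zeros

Regard $T$ and $T_t$ as functions of $\xi$ and $x$, and divide both by $\prod_i(1+x_i)$. They then extend continuously to the compact cube $K=[0,\infty]^N$, and they are real for real $\xi$. The normalized $T$ never vanishes identically, because $-iT>0$ on $\mathbb R+i\pi$.

On the face $x_i=0$, the function $T$ reduces to the one with soliton $i$ removed. On the face $x_i=\infty$ the same holds, up to a positive factor, after the changes $\xi\to\xi-\kappa_i$ and $x_j\to A_{ij}x_j$. There $T_t$ acquires an additional term $\omega_iT$, which vanishes at the zeros. From (3.2) we also have, before normalization,

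$$
T(\xi+L;x)=-e^{\xi+L/2}\,T(\xi;xe^{-\kappa}). \tag{5.3}
$$

This shift preserves the velocity $-T_t/T_\xi$ of a zero.

Call $x\in K$ *good* if all zeros are simple, are real modulo $2\pi i$, and have positive velocity. Call $x$ *locally good* if this holds for the zeros with $|\operatorname{Re}\xi|\le L$. A simple real zero of a real analytic function stays real under a small real perturbation. So the locally good points form an open subset of $K$. By (5.3), $x$ is good exactly when all the points $xe^{n\kappa}$, $n\in\mathbb Z$, are locally good.

We prove by induction on $N$ that every point of $K$ is good. The case $N=0$ is the vacuum.

Let $N=1$ and $X=e^\xi$. By (3.1), $R(\xi)=\vartheta(\xi-\kappa)/\vartheta(\xi)$ is a convergent product of positive multiples of

$$
\frac{X-e^{nL+\kappa}}{X-e^{nL}},\qquad n\in\mathbb Z .
$$

For $\operatorname{Im}X>0$, the argument of this factor is the angle subtended at $X$ by the interval $[e^{nL},e^{nL+\kappa}]$. These intervals are disjoint because $\kappa<L$, so $0<\arg R<\pi$. Hence $R$ is non-real for non-real $X$, and it increases strictly, with nonzero derivative, between its real poles. It is negative exactly on the intervals $nL<\xi<nL+\kappa$.

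The equation $R=-1/x$ thus has one simple root in each of these intervals and no other roots. By (4.9) the velocities do not vanish. They equal $c$ at $x=0$ and $x=\infty$, so by continuity they are positive.

Let $N\ge2$. By the induction hypothesis, the boundary of $K$ consists of good points. In the coordinates $\log x_i$, the points that are not locally good therefore form a compact set $B\subset\mathbb R^N$. The points that are not good form the set $B+\mathbb Z(\kappa_1,\dots,\kappa_N)$. This set is closed and lies within a bounded distance of a line. Since $N\ge2$, the good points form a nonempty open subset of $\mathbb R^N$.

This subset is also closed. Let good points converge to $x$. By Hurwitz's theorem, all zeros at $x$ are real modulo $2\pi i$. So if $y$ is a real zero, then $T(y\pm\eta)\neq0$, and (4.9) gives $T_t(y)\ne0$.

Suppose that $y$ were a multiple zero. The approximating functions would then have two consecutive simple zeros tending to $y$. At these two zeros $T_\xi$ has opposite signs. Both velocities are positive, so $T_t$ has opposite signs as well. In the limit $T_t(y)=0$, a contradiction.

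Hence all zeros at $x$ are simple. Their velocities are nonzero limits of positive numbers, so $x$ is good. Since $\mathbb R^N$ is connected, the induction is complete.

To label the zeros, define for real $\xi$ with $T(\xi)\neq0$

$$
\nu(\xi;x)=\frac1{2\pi i}\int_\xi^{\xi+2\pi i}d\log T\ \in\ \mathbb Z+\tfrac12 .
$$

This number increases by one at each zero, and (5.3) gives $\nu(\xi+L;x)=\nu(\xi;xe^{-\kappa})+1$. As $n\to\pm\infty$, the point $xe^{-n\kappa}$ tends to a vertex of $K$, where $T$ is a multiple of a single shifted $\vartheta$. Hence $\nu\to\pm\infty$ as $\xi\to\pm\infty$.

Let $Y(x)$ be the zero at which $\nu$ passes from $-\frac12$ to $\frac12$. It is continuous on $K$ by Rouché's theorem, and the successive zeros are given by (3.10). The gap $L+Y(xe^{-\kappa})-Y(x)$ and the velocity of $Y(x)$ are positive continuous functions on the compact set $K$. Together with the last remark of V A, this proves (b).

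### C. Equations of motion

Condition (i) of II follows from (b). By (5.3), $u(\xi+nL;x)=u(\xi;xe^{-n\kappa})$. As $n\to\pm\infty$, this converges to a shifted vacuum expression, uniformly on any vertical line that avoids the poles of the limit. This gives (ii).

By (4.8), $\Phi_\eta(y_n)=T(y_n+\eta)\ne0$. So (iii) holds for $z\neq\eta$ close to $\eta$. Thus the $y_n$ satisfy (1.1) in $t$, and likewise in $s$.

Next we have

$$
\frac{T(y+\eta)\,T(y-\eta)}{T(y)^2}=\prod_k\Bigl(1+\frac{g^2}{\sinh^2((y-y_k)/2)}\Bigr). \tag{5.4}
$$

For the vacuum this follows from (3.1). In general, the ratio of the two sides is entire and $2\pi i$-periodic. It tends to the vacuum value $1$ on vertical lines going to $\pm\infty$, so it equals $1$.

Let $y\to y_n$ in (5.4) and use (4.9). We obtain $\partial_ty_n\,\partial_sy_n=4g^2b^2V_n^2$, and the case $N=0$ shows that $4g^2b^2=-c^2/\bar V^2$. We may therefore define real $P_n$ by

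$$
\partial_ty_n=\frac c{\bar V}e^{P_n}V_n,\qquad \partial_sy_n=-\frac c{\bar V}e^{-P_n}V_n . \tag{5.5}
$$

Since $d\log V_n=-\frac12\sum_{k\ne n}W(y_n-y_k)(dy_n-dy_k)$, equation (1.1) in the two times gives

$$
\begin{aligned}
\partial_tP_n&=\tfrac12\sum_{k\ne n}(\partial_ty_n+\partial_ty_k)\,W(y_n-y_k),\\
\partial_sP_n&=-\tfrac12\sum_{k\ne n}(\partial_sy_n+\partial_sy_k)\,W(y_n-y_k).
\end{aligned} \tag{5.6}
$$

Equations (5.5) and (5.6) are Hamilton's equations for $(c/\bar V)S_\pm$. This proves (c).

### D. Dispersion relation and scattering

For $N=1$, the function $Y_\kappa$ is analytic on $[0,\infty]$ and increases from $0$ to $\kappa$. It satisfies $Y_\kappa'(0)=\vartheta(\kappa)/\vartheta'(0)\ne0$, and both $Y_\kappa$ and $xY_\kappa'$ are bounded by a constant times $x$.

Substitute (3.10) into (1.1) with $n=0$ and subtract the vacuum terms, whose sum is zero. Then divide by $xY_\kappa'(0)$ and let $x\to0$. The $k$-th term is uniformly $O(e^{-|k|(L-\kappa)})$, so the limit passes under the sum and gives (3.9).

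Both $\omega$ and $\tilde\omega$ thus solve (3.9). They are different, because the elliptic function $Z(z-\kappa)-Z(z)$ takes a given value only at $z$ and $\kappa-z$, and $z^\sharp$ is congruent to neither. Since $W'<0$, the product of the roots of (3.9) is negative. This completes (a).

For (d), note that $x_je^{-n\kappa_j}=\exp[\delta_j+\kappa_j(v_jt-n)]$. Take any sequence $(n,t)$ with $t\to+\infty$, and pass to a subsequence on which $xe^{-n\kappa}$ converges to a point $x^*\in K$. For some $i$, we have $x_j^*=\infty$ on the set $J=\{j:v_j>v_i\}$, and $x_j^*=0$ whenever $v_j<v_i$.

The description of the faces in V B gives

$$
Y(x^*)=\kappa_J+Y_{\kappa_i}(A_i^+x_i^*).
$$

This is also the limit of the sum in (3.11). Continuity of $Y$ on $K$ now proves (3.11) for $t\to+\infty$. The case $t\to-\infty$ is the same, with the order of the velocities reversed.

## VI. LIMIT TO THE RT EQUATION

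### A. Recovery of the RT determinant

Let $\eta=L-2\log c+i\pi$, so that $4g^2e^{-L}\to c^{-2}$. As $L\to\infty$, we have $e^{L/8}\vartheta(y)\to2\sinh(y/2)$ locally uniformly. Put $w=e^z$ and $w'=e^{-\kappa}w$. By (3.2), a constant multiple of $\lambda(z)$ converges to $(w+c^{-2})/(w(1-w))$. Equation (3.3) therefore becomes

$$
(w+c^{-2})(w'+c^{-2})=c^{-2}(1+c^{-2}). \tag{6.1}
$$

With $a=(1+c^2)^{-1/2}$, this is solved by

$$
w=-\frac a{p-a},\qquad w'=-\frac{ap}{1-ap},\qquad e^{-\kappa}=\frac{p(p-a)}{1-ap}. \tag{6.2}
$$

For each $\kappa>0$, the last equation has one simple root $p\in(a,1)$ and one simple root $p\in(-1,0)$. By Hurwitz's theorem, the two solitons with this $\kappa$ converge to these two roots.

Now $Z(z)\to\frac12-(1-w)^{-1}$, and $A_{ij}$ tends to the cross ratio of $w_i,w_i',w_j,w_j'$. The numbers $w'$ and $w$ are the images of $p$ and $1/p$ under one Möbius map. Hence

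$$
\omega_i\to ac\,(p_i-p_i^{-1}),\qquad A_{ij}\to\Bigl(\frac{p_i-p_j}{1-p_ip_j}\Bigr)^2. \tag{6.3}
$$

Using these limiting values, put $f_n=\sum_SA_Sx_Se^{-(n+1/2)\kappa_S}$. Then $e^{L/8}T$ converges to $e^{\xi/2}f_0-e^{-\xi/2}f_{-1}$. After normalization, the convergence is uniform on $K$ and locally uniform in $\xi$. The limit has a single zero modulo $2\pi i$, and $\nu$ passes from $-\frac12$ to $\frac12$ there. So $Y$ converges uniformly on $K$, and

$$
y_n-nL-ct\ \to\ q_n=\log\frac{f_{n-1}}{f_n}. \tag{6.4}
$$

The determinant of Ref. 3 is $\det[\phi_i^{(n+k)}]$, with

$$
\phi_i^{(n)}=\Bigl(\frac{p_i}{1-ap_i}\Bigr)^ne^{acp_it+\eta_{i0}}+\Bigl(\frac1{p_i-a}\Bigr)^ne^{act/p_i+\xi_{i0}}.
$$

Its two bases are $-w_i'/a$ and $-w_i/a$. Expanding it into Vandermonde determinants gives $f_n$, for suitable phase constants, times the exponential of a linear function of $n$ and $t$. That factor changes $q_n$ only by a constant. This proves (e).

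### B. Solitons with equal velocities

For $p=e^{-k}\in(a,1)$, equations (6.2) and (6.3) give

$$
\omega=-2ac\sinh k,\qquad \kappa=2k+\log\frac{1-ae^{-k}}{1-ae^{k}}.
$$

With $C=\cosh k$, we find

$$
\frac{d\kappa}{d(2\sinh k)}=h(C)=\frac1{1+a^2}\Bigl(\frac1C+\frac{a(1-a^2)}{1-2aC+a^2}\Bigr). \tag{6.5}
$$

Thus $ac/|v|=\kappa/(2\sinh k)$ is the running average of $h$ in the variable $\sinh k$. The function $h$ is strictly convex in $C$, and

$$
h(1)=\frac1{1-a},\qquad h'(1)=\frac{3a-1}{(1-a)^3}. \tag{6.6}
$$

If $a\ge1/3$, then $h$ increases and $|v|$ is strictly decreasing. If $a<1/3$, then $h$ first decreases and then increases. The same is true of its running average, which tends to $\infty$ as $p\to a$. So $|v|$ rises from the sound speed $ac(1-a)$ to a maximum and then falls to zero. Every speed between the sound speed and that maximum is taken exactly twice.

For $p=-e^{-k}\in(-1,0)$, the velocity has the opposite sign, and (6.5) holds with $-a$ in place of $a$. In that case

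$$
(1+a^2)\,h'(C)=-\frac1{C^2}+\frac{2a^2(1-a^2)}{(1+2aC+a^2)^2}<0,
$$

so $v$ is strictly increasing. Equal velocities therefore occur exactly when $a<1/3$, that is, when $c>2\sqrt2$.

For such $c$, choose three values of $\kappa$ at which the limiting negative velocity is not monotone. By (6.3), the same inequalities hold for all large $L$. The negative root of (3.9) is continuous in $\kappa$, so (1.1) also has two different solitons with a common velocity $v$.

Take $N=2$ with these solitons. Then $y_n-nL-ct$, or $q_n$ in the RT case, depends only on $n-vt$. The separation $\delta_1/\kappa_1-\delta_2/\kappa_2$ is a free parameter. As it tends to infinity, the compactness argument of V D shows that the profile is uniformly close to a sum of two distant one-soliton steps. The compression $L-(y_{n+1}-y_n)$, or $q_n-q_{n+1}$, then has two humps. This proves (f).

## VII. CONCLUDING REMARKS

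The Casorati solution of the RT equation is the nearest-neighbour limit of a solution of the full RS lattice. Condition (3.3) plays the part of the reduction that pairs $p$ with $1/p$ in Ref. 3. Formula (6.4) is what remains of the equation $T(y_n)=0$ when only two terms of the theta series survive.

The range of $\kappa$ cannot be enlarged beyond $L$. Suppose that $\vartheta(\xi)+x\vartheta(\xi-\kappa)$ has only real zeros modulo $2\pi i$ for every $x>0$. Then $|\arg R|<\pi$ in the strip $0<\operatorname{Im}\xi<2\pi$, and $\arg R=0$ on $\operatorname{Im}\xi=\pi$. Since $\log R+\kappa\xi/L$ has period $L$, the mean of $\arg R$ on the line $\operatorname{Im}\xi=\phi$ is $\kappa(\pi-\phi)/L$. Letting $\phi\to0$ gives $\kappa\le L$.

We have not shown that these solutions exhaust the solitary waves of (1.1), and we have not studied their stability. Part (f) bears on both questions: for some parameters, a solitary wave is not determined up to translation by its velocity.

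---

1. S. N. M. Ruijsenaars and H. Schneider, Ann. Phys. **170**, 370 (1986).
2. S. N. M. Ruijsenaars, Commun. Math. Phys. **133**, 217 (1990).
3. Y. Ohta, K. Kajiwara, J. Matsukidaira and J. Satsuma, J. Math. Phys. **34**, 5190 (1993); arXiv:solv-int/9304002.
4. S. Cosentino, Inverse Problems **7**, 535 (1991).
5. K. Maruno, K. Kajiwara and M. Oikawa, Phys. Lett. A **241**, 335 (1998).
6. S. N. M. Ruijsenaars, Commun. Math. Phys. **115**, 127 (1988).
7. I. Krichever and A. Zabrodin, Russian Math. Surveys **50**, 1101 (1995); arXiv:hep-th/9505039.
8. B. Sutherland, Rocky Mountain J. Math. **8**, 413 (1978).
9. B. Ingimarson and R. L. Pego, arXiv:2310.02271.
10. B. Ingimarson and R. L. Pego, arXiv:2406.09184; M. Herrmann, K. Matthies and J.-P. Meyer, arXiv:2601.23091.
11. S. Yoo-Kong and F. Nijhoff, arXiv:1111.5366; X. Li and D.-j. Zhang, J. Nonlinear Sci. **32**, 70 (2022); C. Shi and B.-F. Feng, arXiv:2612.02722.
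12. N. C. Freeman and J. J. C. Nimmo, Phys. Lett. A **95**, 1 (1983).
13. G. Frobenius, J. Reine Angew. Math. **93**, 53 (1882).
14. I. Krichever and A. Zabrodin, arXiv:2109.05240.
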